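\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ones}{\boldsymbol 1}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\QFP}{\textnormal{\textsc{Quadratic Fixed Point}}}
\newcommand{\RC}{\textnormal{\textsc{Ratio Circuit}}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\title{Four Utility Values Are the Threshold for\\
FIXP-Completeness of Hylland--Zeckhauser Equilibria}
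\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism assigns indivisible goods through a market for probability shares. Liu, Tao, and Yan proved that computing an exact HZ equilibrium is FIXP-complete, and asked whether three or four utility values per agent suffice. We answer both questions. The problem is FIXP-complete when all agents take their utilities from \emph{any} one fixed set of four rationals, even if only the allocation is requested. With three values per agent it is \emph{not} FIXP-hard. This second result is unconditional, and it holds even for reductions that recover solutions by arbitrarily many arithmetic operations, comparisons, and real roots. We prove it by showing that every three-valued market has an equilibrium in a number field whose root discriminant is at most exponential in a polynomial of the input length.
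\end{abstract}
\tableofcontents

\section{Introduction}

Suppose that $n$ goods are to be given to $n$ agents, one each, and that no money may change hands. Hylland and Zeckhauser \cite{HZ} proposed to give every agent one unit of artificial currency and to sell probability shares of the goods. Market-clearing prices always exist. The resulting lottery is envy-free, and it is Pareto efficient when ties are broken toward cheaper bundles.

Agents often report their preferences on a short common scale, such as $0,1,2,3$. For a finite set $U\subset\Q$, let $\HZ(U)$ be the problem of computing an exact equilibrium when all utilities lie in $U$. Call a market \emph{$k$-valued} if each agent uses at most $k$ rational values, which may differ between agents. We determine exactly which of these restrictions leave the problem FIXP-complete.

\begin{table}[ht]
\centering
\caption{Complexity of HZ equilibria by the number of utility values.}\label{tab:results}
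\smallskip
\begin{tabular}{lll}
\toprule
Utility values & Exact & Approximate\\
\midrule
Two & Strongly polynomial \cite{VY} & Strongly polynomial \cite{VY}\\
Three & \textbf{Not FIXP-hard} (Theorem~\ref{thm:three}) & PPAD-complete \cite{PSTV}\\
Any fixed four & \textbf{FIXP-complete} (Theorem~\ref{thm:four}) & PPAD-complete \cite{PSTV}\\
Unrestricted & FIXP-complete \cite{VY,LTY} & PPAD-complete \cite{VY,CCPY}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Hardness with Four Values}

Table~\ref{tab:results} places our theorems next to the following earlier results.
\begin{itemize}[label=-,leftmargin=*]
\item Vazirani and Yannakakis \cite{VY} solve two-valued markets in strongly polynomial time. They place the general problem in FIXP, the class of exact algebraic fixed-point problems of Etessami and Yannakakis \cite{EY}.
\item Inverse-polynomial approximation is PPAD-hard for four-valued markets, by Chen, Chen, Peng, and Yannakakis \cite{CCPY}, and for every fixed set of three values, by Panageas, Shein, Taherijam, and Vazirani \cite{PSTV}. Constant error is treated in \cite{BLXZ,PSTV}.
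\item Liu, Tao, and Yan \cite{LTY} prove that the exact problem is FIXP-hard. In their markets the utility values depend on the instance, and one agent may use many of them. They leave the three-valued and four-valued cases open.
\end{itemize}
Our first theorem shows that any four values suffice, even when all agents share them.

\begin{theorem}\label{thm:four}
For every finite $U\subset\Q$ with $|U|\ge4$, the problem $\HZ(U)$ is FIXP-complete under separable linear reductions. It remains FIXP-hard if only the allocation is requested.
\end{theorem}

The demand of an agent who values three goods jumps when their prices cross a hyperplane. We confine all prices to a small box, in which these jumps outweigh every other change in demand. Such agents then impose exact linear relations on prices. With linear relations available, the effect of a gate on its inputs can be cancelled identically. This replaces the propagation of gate errors in \cite{LTY}, whose parameters are tuned to the instance.

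From \cite{LTY} we take the source problem, the encoding of variables as price deviations from a reference good, the use of opposite edge agents, and the recovery of a coordinate from one reserved good. Auxiliary goods of nearly fixed price appear in \cite{CCPY}, and \cite{PSTV} uses such goods to confine other prices to narrow intervals, as we do. Our exactness argument is an instance of the exact-penalty principle based on Hoffman's error bound \cite{Hoffman}.

\subsection{The Obstruction with Three Values}

Three values suffice for PPAD-hardness, but they do not suffice for FIXP-hardness. This remains true under \emph{algebraic reductions} (Definition~\ref{def:red}), whose recovery step may use any number of arithmetic operations, comparisons, and real roots.

\begin{theorem}\label{thm:three}
Computing an exact HZ equilibrium of a three-valued market is not FIXP-hard under algebraic reductions. In particular, it is not FIXP-hard under separable linear reductions.
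\end{theorem}

\begin{corollary}
For a nonempty finite $U\subset\Q$, the problem $\HZ(U)$ is FIXP-complete if and only if $|U|\ge4$.
\end{corollary}

No complexity assumption is needed, because the obstruction concerns which numbers can occur in an equilibrium. The \emph{root discriminant} of a number field $K$ is $\rd(K)=|\disc K|^{1/[K:\Q]}$.

\begin{theorem}\label{thm:structure}
In a three-valued market of input length $L$, the minimum-cost equilibria give only finitely many utility vectors. Each of these vectors is attained by a minimum-cost equilibrium whose coordinates lie in a real number field $K$ with $\log\rd(K)=O(L^3)$.
\end{theorem}

With three values, a tie among three prices must involve a free good, so it fixes the \emph{ratio} of the other two. It therefore cannot connect a very small price to a moderate one, for any absolute value on $K$. If some prices were very small, summing their clearing equations would express a positive integer as a sum of very small terms. This argument bounds the heights of the prices, and interpolation turns the height bound into a discriminant bound. By contrast, there are FIXP instances of size $O(k\log k)$ whose solutions force $2^k-2$ primes to ramify.

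\section{Preliminaries}

\paragraph{Markets.}
Let $[n]=\{1,\ldots,n\}$ and $\clip(z)=\min\{1,\max\{0,z\}\}$. A market is a matrix $v\in\Q^{n\times n}$, where $v_{ij}$ is the utility of agent $i$ for good $j$. A \emph{bundle} is a probability vector on the goods. An \emph{allocation} is a doubly stochastic matrix $X$, and agent $i$ \emph{buys} $j$ if $X_{ij}>0$.

\begin{definition}[HZ Equilibrium \cite{HZ}]
An allocation $X$ and prices $p\ge0$ form an \emph{equilibrium} if every row $X_i$ maximizes $v_i\cdot y$ over the bundles $y$ with $p\cdot y\le1$. The equilibrium is \emph{minimum-cost} if every $X_i$ is a cheapest maximizer.
\end{definition}

Every market has a minimum-cost equilibrium \cite{HZ}. Theorems~\ref{thm:four} and~\ref{thm:three} hold whether or not solutions are required to be minimum-cost. A positive affine transformation of a row changes no equilibrium.

\paragraph{Prices and Demand.}
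Equilibrium prices sum to at most $n$. If $m=\min_jp_j<1$, replace $p$ by $(p-m\ones)/(1-m)$. Otherwise $p=\ones$, and we replace it by zero. Both changes preserve the affordable sets and the order of costs. We thus assume throughout that $\min_jp_j=0$, as in \cite{VY}.

\begin{lemma}\label{lem:dual}
Consider, at an equilibrium, an agent whose utilities $v_j$ lie in $[0,1]$ and have maximum one. There are $\gamma,\mu\ge0$, depending only on its row and on $p$, such that its utility is $\gamma+\mu$ and $v_j\le\gamma p_j+\mu$ for all $j$, with equality on the goods it buys. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If it buys a good of utility zero, then that good is free and $\mu=0<\gamma$.
\item If its utility is below one, then $\gamma>0$.
\item If $\gamma>0$, it spends exactly one, and among goods of equal utility it buys only the cheapest.
\end{enumerate}
\end{lemma}
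\begin{proof}
Take an optimal dual solution of the demand program. The constraint of a free good gives $\mu\ge0$, and that of a utility-one good gives $\mu\ge1$ if $\gamma=0$. The rest is strong duality and complementary slackness.
\end{proof}

\paragraph{Reductions and FIXP.}
A \emph{separable linear} (SL) reduction maps instances in polynomial time. It recovers each source coordinate as $c\,y_j+c'$ from a target solution $y$, where $j$ and $c,c'\in\Q$ are computed from the instance in polynomial time. FIXP is the closure under SL reductions of the fixed-point problem for self-maps of a cube given by circuits over $+,-,\times,/,\max,\min$ and rational constants \cite{EY}.

\begin{definition}[Algebraic Reduction]\label{def:red}
An \emph{algebraic reduction} maps each source instance to a target instance of polynomially bounded length, with the following property. From the coordinates of any target solution and from rational constants, some source solution can be obtained by finitely many arithmetic operations, comparisons, and extractions of real roots $\sqrt[q]{\cdot}$.
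\end{definition}

No running time is bounded here. The definition covers SL reductions and reductions that recover solutions by algebraic circuits, as in \cite{BHH}.

\paragraph{Heights.}
For a place $w$ of a number field $F$, let $|\cdot|_w$ extend the usual or $p$-adic absolute value of $\Q$, and put $d_w=[F_w:\Q_w]/[F:\Q]$. The \emph{height} of $t\in F^m$ is
\[
 \hgt(t)=\sum_wd_w\log\max\{1,|t_1|_w,\ldots,|t_m|_w\}.
\]
It does not depend on $F$, and the product formula gives $\hgt(z)=\hgt(1/z)$ for $z\ne0$ \cite[Chapter~1]{BG}.

\section{FIXP-Hardness with Four Values}

Fix rationals $0<a<b<1$. In this section, constants and $O(\cdot)$ terms depend only on $a$ and $b$.

\subsection{Overview of the Reduction}

We start from \QFP. Its input is a map $\mathcal F:[0,1]^d\to[0,1]^d$ whose coordinates are sums of listed monomials of degree at most two, with coefficients in $\Q\cap[-1,1]$ written in binary. Its output is a fixed point. This problem is FIXP-hard under SL reductions \cite[Theorem~3.2]{LTY}.

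\paragraph{From \QFP{} to \RC{} (Section~\ref{sec:ratio}).}
The first stage removes binary coefficients and replaces multiplication by division. Shimizu \cite{Shimizu} also avoids quadratic gates, in a reduction to second-price auctions.

\begin{definition}[\RC]\leavevmode\par
\noindent\textbf{Input:} Affine functions $\alpha_i,\beta_i$ on $[0,1]^d$, for $i\in[d]$, with $\beta_i\ge1$. The coefficients of each function, including its constant term, are integers whose absolute values sum to at most two.

\noindent\textbf{Output:} A point $\xi\in[0,1]^d$ with $\xi_i=\clip(\alpha_i(\xi)/\beta_i(\xi))$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:ratio}
\RC{} is FIXP-hard under SL reductions.
\end{theorem}

\paragraph{From \RC{} to a Midpoint Network (Section~\ref{sec:network}).}
The second stage builds a graph whose nodes are linear forms connected by midpoint relations. Its edges define a vector field whose $i$th coordinate has the sign of $\alpha_i-\xi_i\beta_i$.

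\paragraph{From the Network to an HZ Market (Section~\ref{sec:market}).}
The last stage implements the relations and the edges by agents.

\begin{theorem}\label{thm:market}
\RC{} has an SL reduction to $\HZ(\{0,a,b,1\})$ whose recovery map reads only the allocation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Any four elements of $U$ are a positive affine image of some $\{0,a,b,1\}$. Hardness follows from Theorems~\ref{thm:ratio} and~\ref{thm:market}. Membership in FIXP holds for all rational markets \cite{VY}.
\end{proof}

\subsection{From Quadratic Fixed Point to Ratio Circuit}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We use the gates $1$, $\clip(z+z')$, $\clip(z-z')$, and $z/(1+z')$. They give zero, doubling, and halving. By Horner's rule they give any $l$-bit dyadic number in $[0,1)$ with $O(l)$ gates. For a fraction $n_1/n_2\in[0,1]$ with $2^l\le n_2<2^{l+1}$, apply the last gate to $n_1/2^{l+1}$ and $n_2/2^l-1$, and double the result.

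To multiply $z,z'\in[0,1]$, compute $u=1/(1+z')\in[1/2,1]$ and $u'=u-(1-u)$. Then
\[
 \frac z{1+u'}-\frac z2=\frac{zz'}2,
\]
and one doubling gives the product.

For each coordinate of $\mathcal F$, choose the least $l$ such that $2^l$ is at least the number of monomials. Compute the absolute value of every monomial and halve it $l$ times. Add the positive and the negative terms separately, subtract the two sums, and double $l$ times. No clipping occurs, because $\mathcal F$ maps into the cube. A final gate adds zero and has the corresponding source variable as its output. In every solution of this polynomial-size circuit, the source variables form a fixed point of $\mathcal F$.
\end{proof}

\subsection{From Ratio Circuit to a Midpoint Network}\label{sec:network}

Fix a ratio circuit with $d$ variables. Let $\eta_0\le1/2$ be the reciprocal of a positive integer, let $k\ge1$, and put $\eta=\eta_04^{-k}$. Section~\ref{sec:market} chooses $\eta_0$ and $k$.

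\subsubsection{Construction}

\paragraph{1. Create the Nodes.}
Each node is a linear form in $x=(x_0,\ldots,x_d)$; different nodes may carry the same form. The nodes are $x_0,\ldots,x_d$ and
\begin{gather*}
 y_0=(1+\eta_0)x_0,\qquad y_l=(x_0+y_{l-1})/2\quad(l\in[2k]),\qquad
 \bar x_i=2x_0-x_i\quad(i\in[d]),\\
 w_{s,j}=2s-x_j\qquad(s\in\{x_0,\ldots,x_d,\bar x_1,\ldots,\bar x_d\},\ 0\le j\le d).
\end{gather*}
The definition of $y_0$ is the \emph{seed relation}. Every other definition is a \emph{midpoint relation} $r+s=2w$ among nodes, not necessarily distinct. We add the \emph{order relations} $x_0\le x_i$ and $x_i\le y_{2k}$ for $i\in[d]$. Since $y_{2k}=(1+\eta)x_0$, they describe the cone
\[
 \mathcal C=\{x:0<x_0\le x_i\le(1+\eta)x_0\text{ for all }i\in[d]\}.
\]
Every node is positive on $\mathcal C$, and its value at $x=\ones$ lies in $[1,1+\eta_0]$.

\paragraph{2. Create the Edges.}
Let $\nabla$ be the gradient in $x_1,\ldots,x_d$ only. An edge $r\to s$ of weight $m>0$ contributes $m\,\omega(r,s)$, where
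\[
 \omega(r,s)=\frac{r\nabla s-s\nabla r}{r+s}.
\]
Since $\omega(s,r)=-\omega(r,s)$, a negative weight is realized by reversing the edge. Substitute $(x_j-x_0)/\eta$ for $\xi_j$, and $x_0$ for the constant one, to write
\[
 \eta\beta_i\pm\eta^2\alpha_i=\sum_{j=0}^dm^\pm_{ij}x_j.
\]
Create the edges whose total contribution is
\[
 \Omega=\sum_{i=1}^d\sum_{j=0}^d\Bigl(
 m^+_{ij}\bigl[\omega(x_j,w_{x_i,j})-\omega(x_j,w_{x_0,j})\bigr]
 +m^-_{ij}\bigl[\omega(x_j,w_{\bar x_i,j})-\omega(x_j,w_{x_0,j})\bigr]\Bigr).
\]
For each $i$, also create a \emph{readout edge} $x_i\to\bar x_i$ and its reverse, both of weight one. They leave $\Omega$ unchanged. All weights are multiples of $\eta^2$, and their sum is $O(d)$.

\subsubsection{Proof of Correctness}

\begin{lemma}\label{lem:network}
If $x\in\mathcal C$, $x_0=1$, and $\xi_j=(x_j-1)/\eta$, then
\[
 \Omega_i(x)=\frac{2\eta^2}{1-\eta^2\xi_i^2}\bigl(\alpha_i(\xi)-\xi_i\beta_i(\xi)\bigr)\qquad(i\in[d]).
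\]
\end{lemma}
\begin{proof}
We have $\omega(r,2s-r)=r\nabla s/s-\nabla r$ and $\nabla x_0=0$. The two brackets in $\Omega$ therefore equal $(x_j/x_i)\mathbf e_i$ and $-(x_j/\bar x_i)\mathbf e_i$. Thus gate $i$ contributes only to coordinate $i$, and
\[
 \Omega_i=\frac{\eta\beta_i+\eta^2\alpha_i}{1+\eta\xi_i}-\frac{\eta\beta_i-\eta^2\alpha_i}{1-\eta\xi_i}.
\]
Combining the fractions gives the claim.
\end{proof}

\subsection{From the Network to an HZ Market}\label{sec:market}

The market consists of a \emph{core}, which implements the network, and \emph{reservoirs}, which confine the core prices. We describe groups of identical agents and goods by rational masses and supplies, and make these integral at the end. Unlisted utilities are zero.

\subsubsection{Construction}

\paragraph{1. Choose the Parameters.}
Put
\[
 \theta=\frac{b-a}{1-a},\qquad\theta'=1-\theta,\qquad\kappa=\theta'/\theta,
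\]
so that $b=\theta+\theta'a$. Choose a rational $\lambda>0$ slightly below $1-a$, and then a small $\eta_0$, such that
\begin{equation}\label{eq:margin}
 a<1-\lambda(1+\eta_0),\qquad 1-\lambda(1-\eta_0)<a(1+\lambda\theta').
\end{equation}
Let $k=\lceil3\log_2d\rceil+k_0$, where $k_0$ is a large constant chosen last. Put $\rho=2^{-k}$, so that $\eta=\eta_0\rho^2$.

\paragraph{2. Create the Core Goods.}
Choose a rational $0<\epsilon\le\eta_0$ and an integer $l^*$ such that the \emph{high coefficients} $h_l=\theta'(1+l\epsilon)$, $0\le l\le l^*$, include
\[
 \theta',\quad(1+\eta_0)\theta',\quad1,\quad1/\theta',\quad\kappa,\quad2\kappa.
\]
This is possible because these numbers are rational and at least $\theta'$. The \emph{low coefficients} are $\ell_0=-1$ and $\ell_1=-1+\theta\epsilon$. The \emph{ladder} $\Gamma$ consists of the low and high coefficients and all numbers $\theta h+\theta'\ell$ with $\ell$ low and $h$ high. It has constant size and contains $0=\theta\kappa-\theta'$.

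Create a good $(r,c)$ for every node $r$ and every $c\in\Gamma$, and identify all the goods $(r,0)$ with one reference good $R$. The intended prices and the \emph{base prices} are
\[
 P_{r,c}(x)=1+\lambda c\,r(x),\qquad\bar p=P(\ones).
\]

\paragraph{3. Create the Core Agents.}
Each type $t$ in Table~\ref{tab:types} has a mass $m_t$. It has utility $a$ for a good $A_t$, utility one for a good $H_t$, and possibly utility $b$ for a good $B_t$. The total mass $N$ is $O(d^2+k)$, and there are $O(N)$ core goods. By the choice of $k_0$, we may assume that $dN\rho$ is smaller than any given positive constant.

\begin{table}[ht]
\centering\small
\caption{The Core Agent Types}\label{tab:types}
\smallskip
\begin{tabular}{llcccc}
\toprule
Type & One for each & $A_t$ & $B_t$ & $H_t$ & $m_t$\\
\midrule
Ladder & node $r$, low $\ell$, high $h$ & $(r,\ell)$ & $(r,\theta h+\theta'\ell)$ & $(r,h)$ & $1$\\
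Seed & seed relation & $(y_0,-1)$ & $(x_0,(1+\eta_0)\theta')$ & $(y_0,2\kappa)$ & $1$\\
Midpoint & relation $r+s=2w$ & $(r,-1)$ & $(s,\theta')$ & $(w,2\kappa)$ & $1$\\
\midrule
Order & relation $r\le s$ & $(r,-1)$ & $(s,\theta')$ & $(r,2\kappa)$ & $1$\\
\midrule
Cancelling & relation $r+s=2w$ & $(s,-1)$ & none & $(r,1/\theta')$ & $\theta'$\\
Edge & edge $r\to s$ & $(r,-1)$ & none & $(s,1)$ & its weight\\
\bottomrule
\end{tabular}
\end{table}

We call the first three rows the \emph{equality types}. For a type with a good $B_t$, define
\[
 \mathbf n_t=\mathbf e_{B_t}-\theta\mathbf e_{H_t}-\theta'\mathbf e_{A_t},\qquad e_t(p)=\langle\mathbf n_t,p\rangle,
\]
and put $\mathbf n_t=0$ for the other types. Adding a constant to all prices does not change $e_t$. At $P(x)$, the first four rows have, respectively,
\begin{equation}\label{eq:ties}
 \frac{e_t}{\lambda\theta'}=0,\qquad(1+\eta_0)x_0-y_0,\qquad r+s-2w,\qquad s-r.
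\end{equation}
When $p_{A_t}<1<p_{H_t}$, the mixture of $A_t$ and $H_t$ that costs one is
\[
 D_t(p)=\frac{(p_{H_t}-1)\mathbf e_{A_t}+(1-p_{A_t})\mathbf e_{H_t}}{p_{H_t}-p_{A_t}}.
\]
Every $A_t$ has a low coefficient and every $H_t$ has a high one. Base prices are $O(1)$, and \eqref{eq:margin} gives
\begin{equation}\label{eq:base}
 \bar p_g>a\ \text{ for all core goods }g,\qquad\bar p_{A_t}<1<\bar p_{H_t},\qquad\bar p_{A_t}<a\bar p_{H_t},
\end{equation}
all with constant margins. Choose rational constants $\sigma,\zeta>0$ such that every $\bar p_g$ is at least $a+3\sigma$ and both nonzero entries of every $D_t(\bar p)$ are at least $3\zeta$.

\paragraph{4. Set the Core Supplies.}
Let $\zeta_t=\zeta$ for equality types and $\zeta_t=0$ otherwise. Start from
\[
 S^0=\sum_tm_t\bigl(D_t(\bar p)+\zeta_t\mathbf n_t\bigr),
\]
and round each entry to a nearest multiple of $\eta^2$, obtaining $S^1$. For $0\le j\le d$, subtract from the supply of $(x_j,1)$ the coefficient of $x_j$ in the form $\sum_{r,c}S^1_{r,c}\,c\,r(x)$. Then adjust the supply of $R$ to make the total $N$. The resulting supply vector $S$ satisfies
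\begin{equation}\label{eq:supply}
 \langle S,\ones\rangle=N,\qquad\langle S,P(x)\rangle=N\quad\text{for all }x.
\end{equation}

\paragraph{5. Attach the Reservoirs.}
Let $M=\lceil N/\eta\rceil$. A \emph{reservoir with target $\pi$} has agents of mass $\pi M$ and two goods of its own. Its \emph{outlet} has supply $\sigma M$ and utility $a$ for these agents. Its other good has supply $a(1-\sigma)M$ and utility one for them.

The goods $R$ and $R'=(x_0,1)$ are the \emph{anchors}. Every other core good $g$ receives a lower reservoir with target $\bar p_g-\rho$ and an upper reservoir with target $\bar p_g+\rho$. An anchor $g$ receives one reservoir, with target $\bar p_g$, which serves as both. We connect them to the core in two ways:
\begin{itemize}[leftmargin=*]
\item The agents of the lower reservoir of $g$ have utility $a$ for $g$.
\item Each core agent has the same utility for the outlet of the upper reservoir of $g$ as for $g$.
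\end{itemize}
Every target is at least $a+2\sigma$, so each reservoir has more agents than goods. Add dummy goods, of utility zero to everyone, to balance the totals.

\paragraph{6. Expand the Groups.}
Multiply all masses and supplies by their least common denominator, and create that many unit agents and unit goods. For each $i$, select one agent of the readout edge $x_i\to\bar x_i$, called \emph{probe} $i$, and one \emph{reserved copy} of $(\bar x_i,1)$. Change the utility of probe $i$ for the other copies of $(\bar x_i,1)$ to zero.

\subsubsection{Proof of Correctness}

We begin with three properties of the construction. The first says that the ladder types determine all the prices at a node from two of them.

\begin{lemma}\label{lem:ladder}
Suppose that $f:\Gamma\to\R$ satisfies $|f(\theta h+\theta'\ell)-\theta f(h)-\theta'f(\ell)|\le\nu$ for all low $\ell$ and high $h$. Then $f(c)=f(0)+c(f(1)-f(0))+O(\nu)$ for all $c\in\Gamma$.
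\end{lemma}
\begin{proof}
First let $\nu=0$. Subtract an affine function so that $f(\ell_0)=f(\ell_1)=0$. Since $\theta h_{l+1}+\theta'\ell_0=\theta h_l+\theta'\ell_1$, the function $f$ has a single value $f^*$ on the high coefficients. Since $\theta(2\kappa)+\theta'\ell_0=\theta'$ is high, $f^*=\theta f^*$. Hence $f^*=0$, and $f$ vanishes on $\Gamma$.

The linear map sending $f$ to its defects is therefore injective on $\{f:f(0)=f(1)=0\}$. It depends only on $\Gamma$ and $\theta$, so its inverse has constant norm.
\end{proof}

\begin{lemma}\label{lem:field}
For $x\in\mathcal C$ and $i\in[d]$, we have $\sum_tm_t\langle D_t(P(x)),\partial_iP\rangle=\lambda\Omega_i(x)$.
\end{lemma}
\begin{proof}
If $P_{A_t}=1-\lambda f$ and $P_{H_t}=1+\lambda f'$ for linear forms $f,f'$, then $\langle D_t,\partial_iP\rangle=\lambda\omega(f,f')_i$. The edge types thus give $\lambda\Omega_i$. The ladder, seed, and order types give zero, because their two forms are proportional. For a midpoint relation $r+s=2w$, the identity $1+\kappa=1/\theta$ gives
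\[
 \omega(r,2\kappa w)=\frac{\theta'(r\nabla s-s\nabla r)}{r+\theta's}=-\theta'\omega(s,r/\theta').
\]
Its midpoint type and its cancelling type therefore sum to zero.
\end{proof}

\begin{lemma}\label{lem:size}
We have $\|S-S^0\|_1\le\rho$ and $S>0$. The market can be built in time polynomial in $d$.
\end{lemma}
\begin{proof}
Equality types have $e_t(P(x))=0$ for all $x$. Hence $\langle S^0,\ones\rangle=\langle S^0,\bar p\rangle=N$, and the form $\sum S^0_{r,c}\,c\,r(x)$ vanishes at $\ones$. By Lemmas~\ref{lem:field} and~\ref{lem:network}, its coefficient at $x_i$ is $\Omega_i(\ones)=O(\eta^2)$ for $i\in[d]$. Its coefficient at $x_0$ is then $O(d\eta^2)$. Rounding and correction change $S^0$ by $O(dN\eta^2)\le\rho$ in total. Each vector $D_t(\bar p)+\zeta_t\mathbf n_t$ is nonnegative, and each good receives at least $\zeta$ from a ladder type. Thus $S>0$.

The coefficients of the nodes, and $\rho$, are multiples of $\eta$. All masses and supplies therefore have a common denominator $O(\eta^{-3})$. The total mass is $O(NM)$, and $1/\eta=O(d^6)$.
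\end{proof}

Now fix any equilibrium. We count a core agent's purchase of the upper outlet of $g$ as a purchase of $g$. With this convention, let $z_g$ be the total core purchase of $g$ minus $S_g$.

\begin{lemma}\label{lem:reservoir}
All copies of a core good $g$ have one price $p_g$. Every core agent has $\gamma>0$, and it pays $p_g$ per unit for whatever is counted as $g$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $g$ is not an anchor, there are numbers $\pi_g^\pm=\bar p_g\pm\rho+O(\eta)$ with $\pi_g^-\le p_g\le\pi_g^+$. If $z_g<0$, then $p_g=\pi_g^-$. If $z_g>0$, or if a core agent buys the upper outlet of $g$, then $p_g=\pi_g^+$.
\item If $g$ is an anchor, then $p_g=\bar p_gM/(M-z_g)=\bar p_g+O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The level of a reservoir.}
The goods valued by a reservoir with target $\pi$ have total supply at most $(\sigma+a)M+N<\pi M$. Some of its agents therefore buy goods of utility zero, and their common dual has $\mu=0<\gamma$. Every non-dummy good is valued by some reservoir, so it has a positive price. By Lemma~\ref{lem:dual}(i), it is bought only by agents who value it.

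Let $\phi$ be the amount of the reservoir's outlet bought by core agents, minus the amount of core goods bought by the reservoir's agents. Then $|\phi|\le N$, and the total utility of these agents is $\pi M\gamma=a(M-\phi)$. Define the \emph{level} of the reservoir as
\begin{equation}\label{eq:level}
 \frac a\gamma=\frac{\pi M}{M-\phi}=\pi+O(\eta).
\end{equation}
A good that they value at $a$ costs at least the level, with equality if they buy it. They buy some of the outlet, since $\sigma M>N$. Let $\pi_g^-\le\pi_g^+$ be the levels of the lower and upper reservoirs of $g$.

\emph{Equal prices.}
By \eqref{eq:base} and \eqref{eq:level}, every copy of $H_t$ and of its upper outlet costs more than one. Each core agent thus has utility below one, so all agents have $\gamma>0$. A probe cannot afford its whole reserved copy. Hence every copy of a non-dummy good is bought in part by an agent who values all copies of that good equally. By Lemma~\ref{lem:dual}(iii), all these copies have the same price.

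\emph{The bounds.}
We know that $p_g\ge\pi_g^-$, with equality if the lower reservoir buys $g$, and that the upper outlet costs $\pi_g^+$. If a core agent buys $g$ itself, then $p_g\le\pi_g^+$. If a core agent buys the outlet, then $\pi_g^+\le p_g$. Since someone buys $g$, we always have $p_g\le\pi_g^+$. Finally, $z_g$ is the core purchase of the upper outlet minus the lower reservoir's purchase of $g$. This proves (i). For an anchor the two levels coincide and $\phi=z_g$, which proves (ii).
\end{proof}

In particular, $\|p-\bar p\|_\infty=O(\rho)$, where $p$ now denotes the vector of core prices. Let $Y_t$ be the average bundle of type $t$. Let $q_t\ge0$ be its amount of $B_t$, with $q_t=0$ if there is no such good.

\begin{lemma}\label{lem:demand}
Core agents buy no good of utility zero, and
\begin{equation}\label{eq:demand}
 Y_t=D_t(p)+q_t\mathbf n_t+\frac{q_te_t(p)}{p_{H_t}-p_{A_t}}(\mathbf e_{A_t}-\mathbf e_{H_t}).
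\end{equation}
If $e_t(p)>0$, then $q_t=0$. If $e_t(p)<0$, then $q_t\ge2\zeta$.
\end{lemma}
\begin{proof}
It suffices to treat one agent, and we omit the index $t$. By \eqref{eq:ties}, $e(\bar p)=O(\eta)$, so $e(p)=O(\rho)$. The margins in \eqref{eq:base} give $p_H>p_A/a$ and, if $B$ is present,
\[
 p_B=\theta p_H+\theta'p_A+O(\rho)>bp_A/a.
\]
Suppose that $\mu=0$. Then $\gamma\ge a/p_A$, and the dual constraints of $B$ and $H$ are slack. The agent buys only $A$ and free goods, and spends less than one. This contradicts $\gamma>0$. So $\mu>0$, and the agent buys only $A$, $B$, and $H$. Its quantity and its spending both equal one, and solving these two equations gives \eqref{eq:demand}.

Next, use the identity $\gamma p_B+\mu=\theta(\gamma p_H+\mu)+\theta'(\gamma p_A+\mu)+\gamma e(p)$. If $e(p)>0$, the constraint of $B$ is slack, so $q=0$. If $e(p)<0$, the constraints of $A$ and $H$ cannot both be tight, so one of these goods is not bought. Since $p_A<p_B<p_H$, formula \eqref{eq:demand} lowers each entry of $D(p)$ by at most $q$. Both entries are at least $2\zeta$, so $q\ge2\zeta$.
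\end{proof}

The next lemma shows that these jumps in demand force all the relations to hold exactly.

\begin{lemma}\label{lem:exact}
We have $z=0$ and $p=P(x)$ for some $x\in\mathcal C$ with $x_0=1$. No core agent buys the upper outlet of a good other than an anchor.
\end{lemma}
\begin{proof}
Let $\nu$ be the largest of the numbers $|e_t(p)|$ for equality types and $\max\{0,-e_t(p)\}$ for order types.

\emph{A nearby vector that satisfies the relations.}
For each node $r$, put $\hat r=(p_{r,1}-p_R)/\lambda$. Lemma~\ref{lem:ladder} gives $p_{r,c}=p_R+\lambda c\hat r+O(\nu)$. By the calculation in \eqref{eq:ties}, the numbers $\hat r$ satisfy every relation of the network up to $O(\nu)$.

Set $x_0=\hat x_0$, which is $1+O(\eta)$ by Lemma~\ref{lem:reservoir}(ii). Let $x_i$ be the point of $[x_0,(1+\eta)x_0]$ nearest to $\hat x_i$, so that $x\in\mathcal C$. Each step along $y_0,\ldots,y_{2k}$ halves the previous error and adds $O(\nu)$. Thus $\hat y_l=y_l(x)+O(\nu)$ uniformly in $l$, and the order relations give $\hat x_i=x_i+O(\nu)$. The remaining nodes are at most two midpoint relations away. Consequently, the vector
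\[
 p'=P(x)+(p_R-1)\ones
\]
satisfies $\|p-p'\|_\infty=O(\nu)$ and $\|p'-\bar p\|_\infty=O(\eta)$, and it agrees with $p$ at both anchors. Also, $e_t(p')=0$ for equality types and $e_t(p')\ge0$ for order types.

\emph{The violation is zero.}
Since $\eta\le\rho^2$, every good other than an anchor has $\pi_g^-<p'_g<\pi_g^+$. Lemma~\ref{lem:reservoir}(i) then gives $\langle z,p-p'\rangle\ge0$. On the other hand, $z=\sum_tm_tY_t-S$, so Lemmas~\ref{lem:size} and~\ref{lem:demand} give
\[
 z=\sum_tm_t(q_t-\zeta_t)\mathbf n_t+z',\qquad\|z'\|_1=O(N\rho).
\]
Take the inner product with $p-p'$. By Lemma~\ref{lem:demand}, an equality type contributes $(q_t-\zeta)e_t(p)\le-\zeta|e_t(p)|$. An order type contributes at most $q_te_t(p)\le-\zeta\max\{0,-e_t(p)\}$. Therefore
\[
 0\le\langle z,p-p'\rangle\le-\zeta\nu+O(N\rho\nu).
\]
As $N\rho$ is small, $\nu=0$ and $p=p'$. Every price other than those of the anchors is now strictly between its two levels. For these goods $z_g=0$, and no core agent buys the upper outlet.

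\emph{The anchors.}
The core agents buy total quantity $N$ and spend $N$. By \eqref{eq:supply},
\[
 z_R+z_{R'}=0,\qquad p_Rz_R+p_{R'}z_{R'}=N(1-p_R).
\]
Since $p_{R'}-p_R=\lambda x_0$, this gives $\lambda x_0z_R=N(p_R-1)$. Lemma~\ref{lem:reservoir}(ii) gives $z_R=M(p_R-1)/p_R$, and hence
\[
 (p_R-1)(\lambda x_0M/p_R-N)=0.
\]
The second factor is positive because $M\ge N/\eta$. So $p_R=1$ and $z_R=z_{R'}=0$. The same lemma now gives $p_{R'}=1+\lambda$, that is, $x_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:market}]
The market has utilities in $\{0,a,b,1\}$ and is built in polynomial time by Lemma~\ref{lem:size}. Given an equilibrium, take $x$ from Lemma~\ref{lem:exact} and put $\xi_i=(x_i-1)/\eta\in[0,1]$. All $e_t(p)$ are nonnegative, so $q_te_t(p)=0$ for every type. Since $z=0$, formula \eqref{eq:demand} gives
\[
 S=\sum_tm_t\bigl(D_t(p)+q_t\mathbf n_t\bigr).
\]
Let $q_i^-$ and $q_i^+$ be the values of $q_t$ for the relations $x_0\le x_i$ and $x_i\le y_{2k}$. Take the inner product with $\partial_iP$. By \eqref{eq:supply}, \eqref{eq:ties}, and Lemma~\ref{lem:field},
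\[
 0=\lambda\Omega_i(x)+\lambda\theta'(q_i^--q_i^+).
\]
If $\Omega_i(x)>0$, then $q_i^+>0$, so the upper relation is tight and $\xi_i=1$. Likewise, $\Omega_i(x)<0$ implies $\xi_i=0$. By Lemma~\ref{lem:network}, these conditions say that $\xi_i=\clip(\alpha_i(\xi)/\beta_i(\xi))$.

Probe $i$ does not buy the upper outlet of $(\bar x_i,1)$, so its whole purchase of this good comes from the reserved copy. That entry of the allocation equals
\[
 \frac{x_i}{x_i+\bar x_i}=\frac{1+\eta\xi_i}2.
\]
Thus $\xi_i$ is a known rational affine function of one allocation entry.
\end{proof}

\section{An Obstruction with Three Values}

\subsection{Overview of the Argument}

Three propositions give Theorems~\ref{thm:three} and~\ref{thm:structure}. Only the first concerns markets. A zero is called \emph{isolated} if it is isolated among the complex zeros.

\paragraph{Equilibria of Small Height (Section~\ref{sec:height}).}
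The equilibrium utilities are determined by an algebraic point of polynomial height.

\begin{proposition}\label{prop:height}
The minimum-cost equilibria of a three-valued market of input length $L$ give finitely many utility vectors. For each such vector $u$, there is a real algebraic point $t^*\in\R^m$, with $m\le n$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $t^*$ is an isolated common zero of rational polynomials of degree at most $n+1$;
\item $\hgt(t^*)=O(n^2L)$;
\item some minimum-cost equilibrium with utility vector $u$ has all its coordinates in $\Q(t^*)$.
\end{enumerate}
\end{proposition}

\paragraph{From Heights to Discriminants (Section~\ref{sec:disc}).}
The field $\Q(t^*)$ may have large degree, and $t^*$ may be a multiple zero. The next bound allows both.

\begin{proposition}\label{prop:disc}
Let $t\in\mathbb C^m$ be an isolated common zero of rational polynomials of degree at most $\delta$, and put $E=m(\delta-1)$. Then $\log\rd(\Q(t))\le m\log(E+1)+2E\hgt(t)$.
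\end{proposition}

\paragraph{Fixed Points with Large Discriminant (Section~\ref{sec:ramified}).}
A \emph{real radical extension} of a field $K\subset\R$ is obtained by adjoining finitely many real roots in succession.

\begin{proposition}\label{prop:ramified}
For every $k\ge2$, there is an algebraic circuit with $O(k\log k)$ gates and constants $0,1$ that defines a self-map of $[0,1]$ with the following property. If a fixed point lies in a real radical extension of a real number field $K$, then $\log\rd(K)\ge\frac23(2^k-2)\log3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Proposition~\ref{prop:disc} to the point in Proposition~\ref{prop:height}. Since $E\le n^2\le L$, the field $K=\Q(t^*)$ has $\log\rd(K)=O(n^4L)=O(L^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that the fixed-point problem for algebraic circuits has an algebraic reduction to three-valued markets. The $k$th circuit of Proposition~\ref{prop:ramified} is mapped to a market of length $k^{O(1)}$. By Theorem~\ref{thm:structure}, this market has a minimum-cost equilibrium over a real number field $K$ with $\log\rd(K)\le k^{O(1)}$. The fixed point recovered from it lies in a real radical extension of $K$. For large $k$, this contradicts Proposition~\ref{prop:ramified}.
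\end{proof}

\subsection{Equilibria of Small Height}\label{sec:height}

Normalize each nonconstant row to have minimum zero and maximum one. If agent $i$ has a middle value, call it $a_i$. Fix a minimum-cost equilibrium $(X,p)$ with utility vector $u$.

\subsubsection{The Clearing Equations}

\begin{lemma}\label{lem:kinds}
Goods that an agent buys at the same price have the same utility for it. Each agent $i$ buys at a single price, at two prices $\pi<1<\pi'$, or at three prices $0,a_i\pi,\pi$. In the last two cases it spends exactly one, and in the last case $u_i=1/\pi$.
\end{lemma}
\begin{proof}
The first claim follows from optimality. If the agent buys two goods of different prices, the dearer one has strictly larger utility, by the minimum-cost condition. The budget is then tight, since otherwise the agent could move mass to the dearer good. So there are at most three prices, and if there are two, they lie on opposite sides of one. If there are three, their utilities are $0,a_i,1$. Lemma~\ref{lem:dual}(i) gives $\mu=0$, so the prices are $0,a_i/\gamma,1/\gamma$ and $u_i=\gamma$.
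\end{proof}

Let $(\pi_j)_{j\in J}$ list the distinct positive prices paid by agents who buy at more than one price. Let $s_j$ be the number of goods of price $\pi_j$, minus the number of agents who buy only at that price. Then $|J|\le n$, each $s_j$ is a positive integer, and $\sum_js_j\le n$. If $J$ is empty, the point $t^*$ below is empty and its field is $\Q$.

An agent who buys at more than one price is \emph{grounded} if one of these prices is zero. Otherwise it buys at exactly two prices $\pi_j,\pi_l$, and we regard it as an edge $jl$ of a multigraph on $J$. Its quantity at $\pi_j$ is $Q_{jl}(\pi)\in(0,1)$, where
\begin{equation}\label{eq:Q}
 Q_{jl}(t)=\frac{t_l-1}{t_l-t_j},\qquad Q_{jl}+Q_{lj}=1,\qquad t_jQ_{jl}+t_lQ_{lj}=1.
\end{equation}
Let $J_0\subseteq J$ index the prices paid by grounded agents. An agent with three prices \emph{links} its two positive prices. The links partition $J$ into \emph{blocks}. Each grounded agent spends its whole budget in one block; let $g_B$ count those who do so in block $B$. In each component of the multigraph that does not meet $J_0$, call the vertex of lowest price the \emph{root}. Its price is below one. Let $J_1$ consist of $J_0$ and the roots.

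Consider the following system $\Sigma$ in complex unknowns $(t_j)_{j\in J}$. We require $t_j\ne0$ for all $j$, and $t_j\ne t_l$ for every edge. We require $t_j=a_it_l$ for every link with $\pi_j=a_i\pi_l$, and $t_j=1/2$ for every root. Finally, we require
\begin{equation}\label{eq:money}
 \sum_{j\in B}t_j\Bigl(s_j-\sum_{\text{edges }jl}Q_{jl}(t)\Bigr)=g_B\qquad\text{for every block }B.
\end{equation}
A vertex outside $J_0$ is a block by itself with $g_B=0$. Hence every solution satisfies
\begin{equation}\label{eq:quantity}
 s_j=\sum_{\text{edges }jl}Q_{jl}(t)\qquad(j\notin J_0).
\end{equation}

Market clearing shows that $\pi$ satisfies all conditions except possibly those at the roots. In each component with a root, multiply all the numbers $\pi_j-1$ by the positive factor that moves the root to $1/2$. This preserves each $Q_{jl}$ and gives a positive real solution $t^*$ of $\Sigma$, with $t_j^*=\pi_j$ on $J_0$. By Lemma~\ref{lem:kinds}, each utility has one of the forms
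\begin{equation}\label{eq:utility}
 u_i=v',\qquad u_i=v'Q_{jl}(t^*)+v''Q_{lj}(t^*),\qquad u_i=v'+(v''-v')/t_j^*,
\end{equation}
where $v',v''$ are entries of row $i$.

\subsubsection{The Height Bound}

Let $\Theta$ be $8\cdot n!$ times the product of the numerators and denominators of all the $a_i$. Then $\log\Theta=O(L)$.

\begin{lemma}\label{lem:height}
Every algebraic solution $t$ of $\Sigma$, real or not, has $\hgt(t)\le5n^2\log\Theta$.
\end{lemma}
\begin{proof}
For a place $w$ of $\Q(t)$, put $\Lambda_w=\max\{|\Theta|_w,|\Theta|_w^{-1}\}$. Then $\sum_wd_w\log\Lambda_w=2\log\Theta$ and $\Lambda_w^{-1}\le|a_i|_w\le\Lambda_w$. Let $c_w=2$ if $w$ is archimedean and $c_w=1$ otherwise. Call a number \emph{small} if its absolute value at $w$ is less than $c_w^2/\Lambda_w$. We use the following fact twice:
\begin{equation}\label{eq:small}
 \text{no integer in $[1,n]$ is a sum of at most $2n$ small numbers.}
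\end{equation}
Indeed, at an archimedean place such a sum has absolute value below $8n/\Theta\le1$. At any other place it has absolute value below $|\Theta|_w$, whereas the integer divides $\Theta$.

For $W\subseteq J$, let $e(W)$ count the edges inside $W$. Let $\partial W$ be the set of edges $jl$ with $j\in W$ and $l\notin W$.

\emph{Prices paid by grounded agents are not too small.}
Suppose that $|t_{j_0}|_w<\Lambda_w^{-n}$ for some $j_0\in J_0$. Sort the numbers $\min\{1,|t_j|_w\}$ together with $1$. There are at most $n$ steps from $|t_{j_0}|_w$ to $1$, so one step has ratio greater than $\Lambda_w$. The indices below this step form a set $W\ni j_0$ with
\[
 \Lambda_w|t_j|_w<1,\qquad\Lambda_w|t_j|_w<|t_l|_w\qquad(j\in W,\ l\notin W).
\]
No link leaves $W$, so $W$ is a union of blocks. Sum \eqref{eq:money} over these blocks and use \eqref{eq:Q}:
\[
 \sum_{B\subseteq W}g_B+e(W)=\sum_{j\in W}s_jt_j-\sum_{jl\in\partial W}t_jQ_{jl}(t).
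\]
The left side counts distinct agents, including a grounded one, so it is an integer in $[1,n]$. The first sum on the right consists of at most $n$ small terms $t_j$, counted with repetition. The second has at most $n$ terms, and each satisfies
\[
 |t_jQ_{jl}(t)|_w\le c_w^2|t_j|_w\frac{\max\{1,|t_l|_w\}}{|t_l|_w}<\frac{c_w^2}{\Lambda_w}.
\]
This contradicts \eqref{eq:small}. Hence $|1/t_j|_w\le\Lambda_w^n$ for all $j\in J_0$ and all $w$. Since roots have value $1/2$, we obtain
\begin{equation}\label{eq:ground}
 \hgt(t_j)=\hgt(1/t_j)\le2n\log\Theta\qquad(j\in J_1).
\end{equation}

\emph{The other prices are not too large.}
Let $T_w$ be the maximum of $1$ and the numbers $|t_j-1|_w$ for $j\in J_1$. Suppose that some $|t_j-1|_w$ exceeds $\Lambda_w^nT_w$. Sorting as before gives a nonempty set $W$, disjoint from $J_1$, with
\[
 |t_j-1|_w>\Lambda_w|t_l-1|_w\qquad(j\in W,\ l\notin W).
\]
Summing \eqref{eq:quantity} over $W$ gives
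\[
 \sum_{j\in W}s_j-e(W)=\sum_{jl\in\partial W}Q_{jl}(t).
\]
The same equation holds at $t^*$, where every term on the right lies in $(0,1)$. The set $\partial W$ is nonempty, because every component meets $J_1$. So the left side is an integer in $[1,n]$. At $t$, each term has absolute value at most $c_w|t_l-1|_w/|t_j-1|_w$ and is small. This again contradicts \eqref{eq:small}.

\emph{Summing over the places.}
We have shown that $|t_j-1|_w\le\Lambda_w^nT_w$ for all $j$ and $w$. It follows that
\[
 \max\bigl\{1,\max_j|t_j|_w\bigr\}\le c_w^2\Lambda_w^n\prod_{j\in J_1}\max\{1,|t_j|_w\}.
\]
By \eqref{eq:ground}, $\hgt(t)\le\log4+2n\log\Theta+2n^2\log\Theta\le5n^2\log\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
\emph{Finiteness.}
The complex solutions of $\Sigma$ form a constructible set defined over $\Q$. If it were infinite, its projection to some coordinate would be cofinite, by Chevalley's theorem. Every large integer would then be a coordinate of a solution, and hence of an algebraic solution, by the Nullstellensatz. Lemma~\ref{lem:height} excludes this. So $\Sigma$ has finitely many solutions, all algebraic, and (ii) follows.

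There are at most $n$ edges, so clearing denominators in \eqref{eq:money} gives polynomials of degree at most $n+1$. Near $t^*$, the common zeros of these polynomials and of the linear equations are solutions of $\Sigma$. This proves (i). A given market admits finitely many systems $\Sigma$ and finitely many choices of formulas in \eqref{eq:utility}. It therefore has finitely many vectors $u$.

\emph{An equilibrium over $K=\Q(t^*)$.}
By \eqref{eq:utility}, $u\in K^n$. For each agent there are $c_i\le1$ and $\tau_i>0$ with
\begin{equation}\label{eq:certificate}
 p_j\ge c_i+\tau_i(v_{ij}-u_i)\quad\text{for every good }j,
\end{equation}
where equality holds on the support of $X_i$, and $c_i=1$ if $u_i<\max_jv_{ij}$. If $u_i<\max_jv_{ij}$, take $\tau_i=1/\gamma$ from Lemma~\ref{lem:dual}. Otherwise, let $c_i$ be the lowest price of a best good and take $\tau_i$ large.

Conversely, suppose that these conditions hold and $v_i\cdot X_i=u_i$. Then $X_i$ costs $c_i\le1$. Every bundle of utility $u_i$ costs at least $c_i$, and every better bundle, if there is one, costs more than one. So $X_i$ is a cheapest optimal bundle.

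Now fix $u$ and the support of $X$. The conditions above, together with $p\ge0$, one prescribed zero price, and the allocation constraints, are linear equations and strict or weak inequalities in $(X,p,c,\tau)$ with coefficients in $K$. They have a real solution. By Fourier--Motzkin elimination over the ordered field $K$, they have a solution in $K$. This proves (iii).
\end{proof}

\subsection{From Heights to Discriminants}\label{sec:disc}

We first show that monomials of low degree span the field. Interpolation bounds of this kind are due to Chardin and Philippon \cite{CP}; we include a short proof by the classical Bezoutian method. The second step is the determinant argument behind Silverman's discriminant inequality \cite{Silverman}.

We use Wiebe's lemma \cite{Wiebe} in the following form (see also \cite[Section~2.3]{BH}). Suppose that $t$ is an isolated zero of $f_1,\ldots,f_m\in\mathbb C[y_1,\ldots,y_m]$ and that $f_i=\sum_jg_{ij}(y)(y_j-t_j)$. Then $\det(g_{ij})$ is nonzero in the local algebra $\mathcal O_{\mathbb C^m,t}/(f_1,\ldots,f_m)$.

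\begin{proof}[Proof of Proposition~\ref{prop:disc}]
The point $t$ is algebraic. Put $K=\Q(t)$ and $r=[K:\Q]$. The $r$ conjugates of $t$ are distinct isolated zeros of the given polynomials.

\emph{Interpolation.}
Choose $m$ generic linear combinations $f_1,\ldots,f_m$ of these polynomials, so that $t$ is still an isolated zero. Let $A$ be their local algebra at $t$. Write
\[
 f_i(y)-f_i(x)=\sum_jg_{ij}(x,y)(y_j-x_j),\qquad\deg g_{ij}\le\delta-1,
\]
and put $\Delta(x,y)=\det(g_{ij}(x,y))$. By Wiebe's lemma, some linear functional $\psi$ on $A$ has $\psi(\Delta(t,\cdot))=1$. The polynomial $x\mapsto\psi(\Delta(x,\cdot))$ has degree at most $E$ and equals one at $t$.

Let $t'\ne t$ be a conjugate. Cramer's rule gives $(y_j-t'_j)\Delta(t',y)=0$ in $A$ for every $j$. Some $y_j-t'_j$ is a unit in $A$, so our polynomial vanishes at $t'$. The same construction works at each conjugate. Thus the matrix of values of the monomials of degree at most $E$ at the conjugates has rank $r$. Some $r$ of these monomials, evaluated at $t$, form a basis $b_1,\ldots,b_r$ of $K$ over $\Q$. In particular, $r\le(E+1)^m$.

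\emph{The determinant.}
Let $\mathfrak b$ be the fractional ideal generated by the $b_l$. Their $\mathbb Z$-span is a sublattice of $\mathfrak b$. Hadamard's inequality gives
\[
 \mathrm N(\mathfrak b)^2\,|\disc K|\le|\det(\iota b_l)_{\iota,l}|^2\le r^r\prod_\iota\max_l|\iota b_l|^2,
\]
where $\iota$ runs over the complex embeddings of $K$. Also, $\mathrm N(\mathfrak b)^{-1}=\prod_{w\nmid\infty}\max_l|b_l|_w^{rd_w}$. Therefore
\[
 \log\rd(K)\le\log r+2\sum_wd_w\log\max_l|b_l|_w\le m\log(E+1)+2E\hgt(t).\qedhere
\]
\end{proof}

\subsection{Fixed Points with Large Discriminant}\label{sec:ramified}

We use two classical facts. By the Bang--Zsigmondy theorem \cite{Zsigmondy}, for every positive integer $l\ne1,6$, there is an odd prime modulo which $2$ has order $l$. By Dedekind's theorem on the different \cite[Section~III.2]{Neukirch},
\begin{equation}\label{eq:dedekind}
 \ord_p(\disc K)\ge\sum_{\mathfrak p\mid p}(e_{\mathfrak p}-1)f_{\mathfrak p},
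\end{equation}
where $e_{\mathfrak p}$ and $f_{\mathfrak p}$ are the ramification index and the residue degree. Our treatment of radicals follows the classical \emph{casus irreducibilis}; compare \cite{Isaacs}.

\begin{proof}[Proof of Proposition~\ref{prop:ramified}]
\emph{The circuit.}
Let $n_k$ be the product of the first $k$ primes, and put $Z=2^{n_k}-1$. Since $n_k$ has $2^k$ divisors, $Z$ has at least $2^k-2$ distinct prime factors, all odd. Let $m$ be least with $3^m\ge n_k$. The $m$-fold iterate $T$ of $4x^3-3x$ is the Chebyshev polynomial of degree $3^m$. Consider the map
\[
 x\longmapsto\clip\bigl(x+1/Z-T(x)\bigr).
\]
With repeated squaring for $Z$, it has a circuit with $O(\log n_k)=O(k\log k)$ gates. Both $0$ and $1$ are mapped to $1/Z$, so every fixed point $\xi$ is interior and satisfies $T(\xi)=1/Z$. Since $T(\cos\varphi)=\cos(3^m\varphi)$, all roots of this equation are real. Let $F\subset\R$ be its splitting field over $\Q$.

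\emph{Ramification.}
Fix a prime $p\mid Z$, and let $\mathfrak p$ lie above $p$ in any number field containing $\xi$. The polynomial $T$ has integer coefficients, and its leading coefficient is a power of two. As $\ord_{\mathfrak p}T(\xi)<0$, we have $\ord_{\mathfrak p}\xi<0$ and
\[
 3^m\ord_{\mathfrak p}\xi=-e_{\mathfrak p}\ord_pZ.
\]
Since $0<\ord_pZ<n_k\le3^m$, the index $e_{\mathfrak p}$ is divisible by three.

\emph{Descent to $K$.}
Suppose that $\xi\in K_s$, where $K=K_0\subset\cdots\subset K_s\subset\R$. Refining the tower, we may assume that each step is $K_{l+1}=K_l(\beta)$ with $\beta\notin K_l$ and $\beta^q\in K_l$ for a prime $q$. The polynomial $x^q-\beta^q$ has no root in $K_l$, so it is irreducible and the step has degree $q$.

Put $F_l=F\cap K_l$. Since $F/\Q$ is Galois, $[F_{l+1}:F_l]=[F_{l+1}K_l:K_l]$, which is $1$ or $q$. If it is $q$, then $K_{l+1}\subseteq FK_l$. The latter field is real and Galois over $K_l$, so all conjugates of $\beta$ over $K_l$ are real, and $q=2$. Thus $F_s/F_0$ is a tower of extensions of degree at most two, and its ramification indices are powers of two.

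Now $\xi\in F_s$, so every prime of $F_s$ above $p$ has ramification index divisible by three. The same then holds in $F_0$, and hence in $K\supseteq F_0$. By \eqref{eq:dedekind}, $\ord_p(\disc K)\ge\frac23[K:\Q]$. Summing over the prime factors of $Z$ completes the proof.
\end{proof}

\section{Conclusion}

Exact HZ equilibrium computation becomes FIXP-complete at exactly four utility values, whichever values are chosen. PPAD-hardness already begins at three \cite{PSTV}, so the two thresholds differ. The reason is that ties in a four-valued market can add prices, whereas ties in a three-valued market can only scale them.

Theorem~\ref{thm:three} concerns the recovery of exact solutions. It gives no algorithm, and it does not exclude reductions between the associated discrete problems. In particular, we leave open whether finding a point close to an exact equilibrium is as hard with three values as with four. Our results also do not affect the best known polynomial-time approximation error, $0.0755211+\delta$ \cite{LTY}.

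\end{document}
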